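\documentclass[11pt,oneside]{amsart}
\usepackage{amssymb,enumitem}
\usepackage[T1]{fontenc}
\usepackage[a4paper,total={16cm,23cm}]{geometry}
\usepackage{hyperref}
\setlist[enumerate,1]{label={\textup{(\roman*)}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathcal R}
\newcommand{\Xb}{\overline{X}}
\newcommand{\Tm}{T^{\#}_{\phi}}
\newcommand{\MA}{\mathcal M_{(ACR)}}
\newcommand{\nm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ima}{Im}

\begin{document}

\title[Ces\`aro bounded composition operators on r.i.~spaces]{Ergodic theorems for Ces\`aro bounded composition operators on rearrangement-invariant spaces}
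\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the exact condition on the symbol under which the mean ergodic theorem of Kalmes and Pe\v sa for composition operators on rearrangement-invariant spaces holds. Without any invertibility assumption, we show that this condition is equivalent to the weak type $(1,1)$ of the maximal ergodic operator, so that it also yields pointwise convergence. We then drop all assumptions on the symbol and consider a single space. Every power-bounded composition operator is mean ergodic when the norm is absolutely continuous and the space is not $L^1$ near infinity, whereas Ces\`aro boundedness does not always suffice. Finally, we characterise the spaces over $[0,\infty)$ on which all Ces\`aro bounded, or all power-bounded, composition operators are pointwise ergodic.

\medskip
\noindent Keywords: rearrangement-invariant Banach function space, composition operator, mean ergodic operator, maximal ergodic theorem, dilation operator.

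\medskip
\noindent MSC 2020: 47A35, 47B33, 46E30, 37A40.
\end{abstract}

\maketitle

\section{Introduction}

Let $(\RR,\mu)$ be a $\sigma$-finite measure space which is resonant, i.e.\ either non-atomic or completely atomic with atoms of equal measure. Let $\phi\colon\RR\to\RR$ be measurable and non-singular, i.e.\ preimages of null sets are null. These assumptions are in force throughout. The composition operator $T_\phi f=f\circ\phi$ has the Ces\`aro means and the maximal ergodic operator
\[
A_nf=\frac1n\sum_{i=0}^{n-1}T_\phi^if,\qquad \Tm f=\sup_{n\ge1}A_n|f|.
\]
As an operator on a rearrangement-invariant (r.i.) Banach function space $X$, it is \emph{power-bounded} if $\sup_n\nm{T_\phi^n}<\infty$, \emph{Ces\`aro bounded} if $\sup_n\nm{A_n}<\infty$, and \emph{mean ergodic} if $A_nf$ converges in norm for all $f\in X$. Each of the first and the third property implies the second. We write $\MA$ for the set of a.e.\ finite functions whose non-increasing rearrangement tends to $0$ at infinity, and $X$ has the \emph{(ACR) property} if $X\subseteq\MA$. We call $T_\phi$ \emph{pointwise ergodic on $X$} if $A_nf$ converges a.e.\ for all $f\in X\cap\MA$. The restriction to $\MA$ is needed already for translations of the real line.

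Operators that are contractions on both $L^1$ and $L^\infty$ are covered by the theorem of Dunford and Schwartz \cite{DS}, and their behaviour on r.i.\ spaces is described in \cite{CCL,CL}. Beyond contractions, most of the literature assumes either finite measure or invertibility. For finite $\mu$, Dunford and Miller \cite{DM} showed that $T_\phi$ is mean ergodic on $L^1$ exactly when there is a constant $A$ with
\begin{equation}\label{CMB}
\frac1n\sum_{i=0}^{n-1}\mu(\phi^{-i}(E))\le A\mu(E)\qquad\text{for all $n\ge1$ and all measurable $E$,}
\end{equation}
and that the means then converge a.e. We call such symbols \emph{Ces\`aro-measure-bounded}. Ryll-Nardzewski \cite{RN} studied pointwise convergence on $L^1$ under an asymptotic form of \eqref{CMB}. For Lebesgue and Lorentz spaces over finite measure spaces, see Assani and Wo\'s \cite{AW} and Sato \cite{Sato}. For positive invertible operators with positive inverse, maximal inequalities were derived from Ces\`aro boundedness by Mart\'in-Reyes and de la Torre \cite{MT} on $L^p$, $1<p<\infty$, and by Mart\'in-Reyes and de la Rosa \cite{MR} on $L^1$.

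Kalmes and Pe\v sa \cite{KP} assume neither finite measure nor invertibility. They require $\phi$ to be \emph{power-measure-bounded}, meaning that $\mu(\phi^{-n}(E))\le A\mu(E)$ for all $n$ and $E$. If $X$ and its associate space $X'$ have the (ACR) property, they prove that the means converge on $X$ in a locally convex topology $\xi$, and in norm on the subspace $X_a$ of functions with absolutely continuous norm \cite[Theorem~1.1]{KP}. They obtain pointwise convergence on $X_a$ if, in addition, either $A\le1$ or $\mu(\phi^{-n}(E))\ge c\mu(E)$ uniformly, and they ask whether these two conditions have a common generalisation \cite[Section~6]{KP}. Our first theorem shows that neither condition is needed and identifies all symbols for which their mean ergodic theorem is true.

\begin{theorem}\label{ThmSymbol}
The following statements are equivalent:
\begin{enumerate}
\item $\phi$ is Ces\`aro-measure-bounded.
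\item $\Tm$ is of weak type $(1,1)$.
\item $T_\phi$ is mean ergodic on every r.i.\ Banach function space $X$ with absolutely continuous norm for which $X'$ has the (ACR) property.
\end{enumerate}
If they hold, then $A_nf$ converges almost uniformly to a function $Pf$ for every $f\in(L^1+L^\infty)\cap\MA$. If moreover $X$ is an r.i.\ Banach function space and both $X$ and $X'$ have the (ACR) property, then $A_nf\to Pf$ in $\xi$ for $f\in X$ and in norm for $f\in X_a$. In this case $P$ is a positive projection onto $\Ker(I-T_\phi)$ along $\overline{\Ima(I-T_\phi)}^{\,\xi}$, continuous in both topologies.
\end{theorem}

The main point is the implication from (i) to (ii). The bare a.e.\ convergence for integrable functions belongs to the circle of ideas of \cite{DM,RN}.

For a fixed space $X$ one would prefer to assume nothing about $\phi$ except a bound for $T_\phi$ on $X$ itself. This is a different problem, since the symbol of a power-bounded composition operator need not even induce a bounded operator on $L^1$ \cite[Section~3]{KP}. To state the answer, let $\Xb$ be the representation space of $X$ over $[0,\infty)$, let $\varphi_X$ be the fundamental function, and put $\sigma_sg(t)=g(t/s)$. For non-atomic $\mu$ we define the \emph{local dilation function} of $X$ and a local version $p(X)\in[1,\infty]$ of the lower Boyd index by
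\begin{equation}\label{beta}
\beta_X(s)=\lim_{\delta\to0_+}\ \sup_{\substack{0\ne g\in\Xb\\ \supp g\subseteq[0,\delta]}}\frac{\nm{\sigma_sg}_{\Xb}}{\nm{g}_{\Xb}}\quad(s\ge1),
\qquad
\frac1{p(X)}=\lim_{k\to\infty}\frac{\log_2\beta_X(2^k)}{k}.
\end{equation}
We call $X$ \emph{flat} if $\beta_X$ is bounded. Flat spaces are locally very close to $L^\infty$. The spaces $L^\infty$ and $\exp L^\alpha$ are flat, whereas $L^1$, $L\log^\alpha L$ and the Lorentz spaces $L^{p,q}$, $1<p<\infty$, are not.

\begin{theorem}\label{ThmMean}
Let $X$ be an r.i.\ Banach function space such that $X$ and $X'$ have the (ACR) property. Then $A_nf$ converges in norm for every $f\in X_a$ in each of the following cases:
\begin{enumerate}
\item $T_\phi$ is power-bounded on $X$.
\item $T_\phi$ is Ces\`aro bounded on $X$, and $\mu$ is finite or completely atomic.
\item $T_\phi$ is Ces\`aro bounded on $X$, $\mu$ is non-atomic, $X$ is not flat, and $\varphi_X(t)=O(t^{1/r})$ as $t\to\infty$ for every $r\in(0,p(X))$.
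\end{enumerate}
\end{theorem}

In particular, a composition operator on $L^{p,1}$, $1<p<\infty$, is mean ergodic if and only if it is Ces\`aro bounded. This equivalence does not extend to all spaces in Theorem~\ref{ThmSymbol}(iii), see Example~\ref{ExMean}. For pointwise ergodicity we have a complete characterisation.

\begin{theorem}\label{ThmPointwise}
For an r.i.\ Banach function space $X$ over $[0,\infty)$ with Lebesgue measure, the following statements are equivalent:
\begin{enumerate}
\item $X$ is not flat.
\item Every Ces\`aro bounded composition operator on $X$ is pointwise ergodic on $X$.
\item Every power-bounded composition operator on $X$ is pointwise ergodic on $X$.
\item Every power-bounded composition operator on $X$ has a power-measure-bounded symbol.
\end{enumerate}
Statement \textup{(i)} implies the others over every non-atomic $\sigma$-finite measure space. If $\mu$ is completely atomic, or if $\mu$ is finite and $X\ne L^\infty$, then \textup{(ii)} always holds.
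\end{theorem}

Two questions are not settled here. We do not characterise the spaces on which Ces\`aro boundedness implies mean ergodicity, and we do not treat $\xi$-convergence outside $X_a$ when \eqref{CMB} fails.

The proofs rest on two tools. The first (Lemma~\ref{LemTensor}) lets us test a bound on $X$ with tensor products, and thereby turns it into a bound involving $L^{p(X)}$. The second (Lemma~\ref{LemScales}) assigns a time scale to each point using only its forward orbit. It reduces maximal inequalities to estimates for individual means and takes the place of transference, which needs control of $\mu(\phi^{-n}(E))$ from below.

After the preliminaries in Section~\ref{SecPrelim}, these tools are developed in Sections~\ref{SecComp} and~\ref{SecMax}. Section~\ref{SecMean} deals with mean ergodicity and Section~\ref{SecPointwise} with pointwise ergodicity. Both contain the corresponding counterexamples.

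\section{Preliminaries}\label{SecPrelim}

Lebesgue measure is denoted by $\lambda$. Simple functions are understood to have support of finite measure. We write $f\prec g$ if $\int_0^tf^*\,d\lambda\le\int_0^tg^*\,d\lambda$ for all $t>0$. A sequence converges \emph{almost uniformly} if it converges uniformly outside sets of arbitrarily small measure. This implies convergence a.e.\ and in measure. The operator $\Tm$ is of \emph{weak type $(q,q)$} if $\mu(\{\Tm f>y\})\le Wy^{-q}\nm f_q^q$ for some $W$ and all $f$ and $y>0$.

\subsection{Rearrangement-invariant spaces}
The following facts can be found in \cite[Chapters~1--3]{BS} and \cite[Section~2]{KP}. An r.i.\ Banach function space $X$ has the Fatou property and satisfies $L^1\cap L^\infty\subseteq X\subseteq L^1+L^\infty$. There is an r.i.\ Banach function space $\Xb$ over $[0,\infty)$ with $\nm f_X=\nm{f^*}_{\Xb}$. For a function $g$ on any $\sigma$-finite measure space we write $\nm g_{\Xb}=\nm{g^*}_{\Xb}$. This functional is subadditive and monotone with respect to $\prec$. If a linear operator $S$ has norm at most $A$ on $L^1$ and on $L^\infty$, then $Sf\prec Af$. The quantity $\nm{\sigma_sg}_{\Xb}$ is non-decreasing in $s$ and at most $\max\{1,s\}\nm g_{\Xb}$.

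The fundamental function $\varphi_X(t)=\nm{\chi_{[0,t)}}_{\Xb}$ satisfies $f^*(t)\varphi_X(t)\le\nm f_X$. If $\mu(\RR)=\infty$, then $X$ has the (ACR) property if and only if $\varphi_X$ is unbounded, and $X'$ has it if and only if $\varphi_X(t)/t\to0$ as $t\to\infty$. Spaces with absolutely continuous norm have the (ACR) property. Either $X_a=\{0\}$, or $X_a$ is the closure of the simple functions and $\mu(E_n)\to0$ implies $\nm{\chi_{E_n}}_X\to0$.

The topology $\xi$, introduced in \cite[Section~4]{KP}, is generated by the seminorms
\[
|f|_\psi=\int_0^\infty f^*\psi^*\,d\lambda,\qquad\psi\in X'.
\]
They are monotone with respect to $\prec$. If $X$ has the (ACR) property, then the simple functions are $\xi$-dense in $X$. Indeed, if $f_k\to f$ a.e.\ and $|f_k|\le|f|\in\MA$, then $2f^*\ge(f-f_k)^*\to0$ on $(0,\infty)$.

\subsection{Two classical theorems}
We use the mean ergodic theorem in the form \cite[Theorem~2.1.1]{Krengel}, and a standard consequence of Lyapunov's convexity theorem \cite[Theorem~5.5]{Rudin}.

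\begin{theorem}\label{ThmMET}
Let $T$ be a Ces\`aro bounded operator on a Banach space and let $T^nf/n\to0$. If the Ces\`aro means of $f$ have a weak cluster point, or if the closed convex hull of $\{T^nf;\ n\ge0\}$ contains a fixed point of $T$, then these means converge in norm to a fixed point of $T$.
\end{theorem}

\begin{theorem}\label{ThmLyap}
Let $\nu_1,\dots,\nu_M$ be finite non-atomic measures on one measurable space and let $t_1,\dots,t_L\ge0$ have sum $1$. Then there is a measurable partition $B_1,\dots,B_L$ such that each $B_l$ carries the fraction $t_l$ of the mass of each $\nu_m$.
\end{theorem}

\section{Composition operators and the local dilation function}\label{SecComp}

In this section $\mu$ is non-atomic and $X$ is an r.i.\ Banach function space. The function $\beta_X$ is non-decreasing and submultiplicative, and $1\le\beta_X(s)\le s$. Hence the second limit in \eqref{beta} exists.

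\begin{lemma}\label{LemEmb}
If $1\le q<p(X)$, then $X\subseteq L^q+L^\infty$.
\end{lemma}

\begin{proof}
Choose $r\in(q,p(X))$ and $s>1$ with $\beta_X(s)<s^{1/r}$. Then $\varphi_X(st)\le s^{1/r}\varphi_X(t)$ for small $t$. Iteration gives $\varphi_X(t)\gtrsim t^{1/r}$ on $(0,1)$, so $f^*(t)\lesssim t^{-1/r}$ on $(0,1)$ for every $f\in X$.
\end{proof}

\subsection{Testing with tensor products}
We first construct almost invariant functions. The argument is a variant of the marker lemma of Slaman and Steel \cite{SS}.

\begin{lemma}\label{LemMarker}
There are measurable functions $\theta_k\colon\RR\to[0,1]$, $k\ge1$, such that all the sets $\{\theta_k=c\}$ are null and, for every $x\in\RR$ and $i\ge0$, we have $\theta_k(\phi^i(x))=\theta_k(x)$ for all large $k$.
\end{lemma}

\begin{proof}
As $\mu$ is non-atomic and $\sigma$-finite, there is a measurable $\zeta\colon\RR\to[0,1]$ for which all the sets $\{\zeta=c\}$ are null. Put $\ell(x)=\liminf_i\zeta(\phi^i(x))$, and let $D$ be the set of those $x$ for which $\zeta(\phi^i(x))=\ell(x)$ for infinitely many $i$. Then $\ell\circ\phi=\ell$ and $\phi^{-1}(D)=D$. For $x\notin D$, the number
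\[
\tau_k(x)=\min\{i\ge0;\ 0<|\zeta(\phi^i(x))-\ell(x)|<1/k\}
\]
is finite and tends to infinity with $k$. Put $\theta_k=\ell$ on $D$ and $\theta_k(x)=\zeta(\phi^{\tau_k(x)}(x))$ elsewhere. Then $\theta_k(\phi^i(x))=\theta_k(x)$ whenever $x\in D$ or $i\le\tau_k(x)$. Finally, $\{\theta_k=c\}\subseteq\bigcup_i\phi^{-i}(\{\zeta=c\})$ is null.
\end{proof}

For functions $u$ on $\RR$ and $G$ on $[0,1]$ we put $(u\otimes G)(x,t)=u(x)G(t)$. We extend $G$ by zero to $[0,\infty)$.

\begin{lemma}\label{LemTensor}
Let $S$ be one of the operators $A_n$, $T_\phi^n$, and suppose that $\nm S_{X\to X}\le C$. Let $u\ge0$ be simple and let $F\subseteq\{Su>1\}$ satisfy $0<\mu(F)<\infty$. Then every measurable $G\ge0$ on $[0,1]$ satisfies
\[
\nm{\sigma_{\mu(F)}G}_{\Xb}\le C\nm{u\otimes G}_{\Xb}.
\]
\end{lemma}

\begin{proof}
By the Fatou property we may assume that $G=\sum_lb_l\chi_{I_l}$ for a finite partition $(I_l)$ of $[0,1]$. Let $F_k$ be the set of $x\in F$ with $\theta_k(\phi^i(x))=\theta_k(x)$ for $0\le i\le n$. Then $\mu(F_k)\to\mu(F)$.

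Fix a large $k$. Let $U$ run through $F_k$ and the sets $\{u=c\}$, where $c$ is a non-zero value of $u$. The finitely many Borel measures $B\mapsto\mu(U\cap\theta_k^{-1}(B))$ on $[0,1]$ are finite and non-atomic. By Theorem~\ref{ThmLyap} there is a partition $(B_l)$ of $[0,1]$ with $\mu(U\cap\theta_k^{-1}(B_l))=\lambda(I_l)\mu(U)$ for all $U$ and $l$. Put $g=\sum_lb_l\chi_{B_l}\circ\theta_k$. Then $ug$ is equimeasurable with $u\otimes G$, and $g\chi_{F_k}$ with $\sigma_{\mu(F_k)}G$. On $F_k$ we have $S(ug)=gSu\ge g$. Therefore $\nm{\sigma_{\mu(F_k)}G^*}_{\Xb}\le C\nm{u\otimes G}_{\Xb}$, and we let $k\to\infty$ using the Fatou property.
\end{proof}

\subsection{Estimates for individual iterates and means}
The second part of the next proposition uses approximate eigenvectors of the dilation operator. This device comes from the proof that $\ell^p$ is finitely representable in an r.i.\ space at its Boyd indices, see \cite[Theorem~2.b.6]{LT}.

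\begin{proposition}\label{PropSingle}
Let $S$ and $C$ be as in Lemma~\ref{LemTensor}.
\begin{enumerate}
\item If $y>0$ and $K\ge1$ satisfy $\beta_X(K)>C/y$, then $\mu(\{S\chi_E>y\})\le K\mu(E)$ for all measurable $E$.
\item If $p=p(X)<\infty$, then $\mu(\{Sf>1\})\le8C^p\int f^p\,d\mu$ for all measurable $f\ge0$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Otherwise $0<\mu(E)<\infty$ and $\{S\chi_E>y\}$ contains a set of measure $K\mu(E)$. Lemma~\ref{LemTensor} with $u=\chi_E/y$ gives $\nm{\sigma_Kg}_{\Xb}\le(C/y)\nm g_{\Xb}$ for every $g=\sigma_{\mu(E)}G$, that is, for every $g\ge0$ supported in $[0,\mu(E)]$. Thus $\beta_X(K)\le C/y$, a contradiction.

(ii) Put $\rho=2^{1/p}$. Consider the bounded sequences $(g_m)$ in the complex space $\Xb$ such that $\supp g_m\subseteq[0,\delta_m]$ for some $\delta_m\to0$, with the seminorm $\limsup_m\nm{g_m}_{\Xb}$. Let $V$ be the Banach space obtained by factoring out the kernel of this seminorm and completing. The operator $\sigma_2$ acts on $V$ termwise, and its $k$-th power has norm $\beta_X(2^k)$. Its spectral radius is therefore $\rho$, and so it has an approximate eigenvalue $z$ with $|z|=\rho$. Since $\bigl|\sigma_2|g|-\rho|g|\bigr|\le|\sigma_2g-zg|$, we obtain functions $G_k\ge0$ supported in $[0,1]$ with
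\[
\nm{G_k}_{\Xb}=1,\qquad\nm{\sigma_2G_k-\rho G_k}_{\Xb}\to0.
\]
It follows that $\nm{\sigma_{2^i}G_k-\rho^iG_k}_{\Xb}\to0$ for every $i\in\mathbb Z$. By monotonicity, for every $s>0$,
\begin{equation}\label{eigen}
\rho^{-1}s^{1/p}\le\liminf_k\nm{\sigma_sG_k}_{\Xb}\le\limsup_k\nm{\sigma_sG_k}_{\Xb}\le\rho s^{1/p}.
\end{equation}

Let $u\ne0$ be a simple function whose non-zero values are $\rho^{i_m}$, $i_m\in\mathbb Z$, taken on sets of measure $t_m$. Put $J=\int u^p\,d\mu=\sum_m2^{i_m}t_m$. The function $u\otimes G_k$ is equimeasurable with the disjoint sum of the functions $\sigma_{t_m}(\rho^{i_m}G_k)$, placed on separate copies of $[0,\infty)$. Up to an error tending to zero in norm, this is the disjoint sum of the functions $\sigma_{2^{i_m}t_m}G_k$, which is equimeasurable with $\sigma_JG_k$. For $F\subseteq\{Su>1\}$ of finite measure, Lemma~\ref{LemTensor} and \eqref{eigen} now give $\rho^{-1}\mu(F)^{1/p}\le C\rho J^{1/p}$. Hence $\mu(\{Su>1\})\le4C^pJ$.

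Rounding the values of a non-negative simple function up to powers of $\rho$ at most doubles the integral of its $p$-th power. The general case follows by monotone convergence.
\end{proof}

\begin{corollary}\label{CorPower}
If $X$ is not flat and $T_\phi$ is power-bounded on $X$, then $\phi$ is power-measure-bounded.
\end{corollary}

\begin{proof}
Apply Proposition~\ref{PropSingle}(i) to $S=T_\phi^n$ and $y=1/2$.
\end{proof}

\section{A maximal ergodic theorem for non-invertible symbols}\label{SecMax}

\subsection{Separation of time scales}
The auxiliary function $v$ below is familiar from Garsia's proof of Hopf's maximal lemma \cite{Garsia}. We do not integrate it, but use its size to select the length of an average.

\begin{lemma}\label{LemScales}
Let $f\ge0$ be bounded and measurable and let $N\ge1$. There are measurable sets $S_j$, $j\ge0$, such that $\sum_j\chi_{S_j}\le2$ and
\begin{equation}\label{scales}
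\Bigl\{\max_{n\le N}A_nf>1\Bigr\}\subseteq\bigcup_{j\ge0}\Bigl\{A_{6\cdot2^j}(f\chi_{S_j})>\tfrac1{12}\Bigr\}.
\end{equation}
\end{lemma}

\begin{proof}
Put
\[
v=\max_{1\le n\le N}\Bigl(\sum_{i=0}^{n-1}f\circ\phi^i-n+1\Bigr),\qquad S_j=\{2^{j-1}<v\le2^{j+1}\}.
\]
The function $v$ is bounded and non-negative, the left-hand side of \eqref{scales} is $\{v>1\}$, and $v\le f+(v\circ\phi-1)^+$. Fix $x$ with $v(x)>1$ and write $a_k=f(\phi^k(x))$ and $v_k=v(\phi^k(x))$. Then
\begin{equation}\label{queue}
a_k\ge v_k-(v_{k+1}-1)^+.
\end{equation}

Let $j\ge0$ be the largest integer for which there is $k_0<3\cdot2^j$ with $v_{k_0}>2^j$. It exists because $v_0>1$ and $v$ is bounded. Fix such a $k_0$ and put $s=2^j$. By maximality, $v_k\le2s$ for all $k<6s$. Let $m$ be the first index in $(k_0,k_0+3s]$ with $v_m\le s/2$, and let $m=k_0+3s$ if there is none. Then $m<6s$, and $\phi^k(x)\in S_j$ for $k_0\le k<m$.

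If $v_m\le s/2$, then \eqref{queue} gives $\sum_{k=k_0}^{m-1}a_k\ge v_{k_0}-v_m>s/2$. Otherwise $m=k_0+3s$, and for $k_0\le k<m$ we have $v_{k+1}>1/2$, hence $(v_{k+1}-1)^+\le v_{k+1}-1/2$. In this case
\[
\sum_{k=k_0}^{m-1}a_k\ge v_{k_0}-v_m+\frac{3s}2>s-2s+\frac{3s}2=\frac s2.
\]
In both cases $A_{6s}(f\chi_{S_j})(x)>1/12$.
\end{proof}

\begin{corollary}\label{CorScales}
Let $1\le p<\infty$ and $K,y>0$.
\begin{enumerate}
\item If $\mu(\{A_nf>1\})\le K\nm f_p^p$ for all $n$ and $f\ge0$, then $\mu(\{\Tm f>1\})\le2\cdot12^pK\nm f_p^p$ for all $f$.
\item If $\mu(\{A_n\chi_E>y/12\})\le K\mu(E)$ for all $n$ and $E$, then $\mu(\{\Tm\chi_E>y\})\le2K\mu(E)$ for all $E$.
\end{enumerate}
\end{corollary}

\begin{proof}
Apply Lemma~\ref{LemScales} to $\min\{|f|,N\}$ and to $\chi_E/y$, respectively, add the measures of the sets on the right-hand side of \eqref{scales}, and let $N\to\infty$.
\end{proof}

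\begin{theorem}\label{ThmWeak}
The operator $\Tm$ is of weak type $(1,1)$ if and only if $\phi$ is Ces\`aro-measure-bounded. The best weak-type constant $W$ and the best constant $A$ in \eqref{CMB} satisfy $A/2\le W\le24A$.
\end{theorem}

\begin{proof}
Condition \eqref{CMB} means that $\nm{A_n}_{L^1\to L^1}\le A$ for all $n$. So $W\le24A$ by Chebyshev's inequality and Corollary~\ref{CorScales}(i).

Conversely, let $W<\infty$, fix $n$, and put $\nu(E)=\int A_n\chi_E\,d\mu$. Since $\nu\ll\mu$, an exhaustion argument shows that it suffices to find, in any set $E$ with $0<\mu(E)<\infty$, a subset $B$ with $\mu(B)>0$ and $\nu(B)\le2W\mu(B)$. Let $d(B)$ be the least $d\in\{1,\dots,n-1\}$ with $\mu(B\cap\phi^{-d}(B))>0$, and let $d(B)=n$ if there is none. Choose $B\subseteq E$ of positive measure with $d=d(B)$ maximal. The visits of almost every orbit to $B$ are at least $d$ steps apart, so $A_n\chi_B\le\lceil n/d\rceil/n\le2/d$ a.e.

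We claim that $\Tm\chi_B\ge1/d$ a.e.\ on $\{A_n\chi_B>0\}$. This is obvious if $d=n$. If $d<n$, then $B'=B\setminus\phi^{-d}(B)$ is null, as otherwise $d(B')>d$. So almost every orbit that meets $B$ returns there every $d$ steps, which proves the claim. Consequently $\nu(B)\le\frac2d\,\mu(\{\Tm\chi_B\ge1/d\})\le2W\mu(B)$.
\end{proof}

\begin{proposition}\label{PropConv}
If $\Tm$ is of weak type $(q,q)$ for some $q\in[1,\infty)$, then $A_nf$ converges almost uniformly for every $f\in(L^q+L^\infty)\cap\MA$.
\end{proposition}

\begin{proof}
By the Marcinkiewicz interpolation theorem, $\Tm$ is bounded on $L^{2q}$. Since $|T_\phi^ng|/n\le2\Tm g$, we have $T_\phi^ng/n\to0$ in $L^{2q}$, first for bounded $g\in L^{2q}$ by dominated convergence and then for all $g\in L^{2q}$ by density. By Theorem~\ref{ThmMET}, $T_\phi$ is mean ergodic on the reflexive space $L^{2q}$. Hence
\[
\mathcal D=\{g\in L^{2q};\ T_\phi g=g\}+(I-T_\phi)(L^{2q}\cap L^\infty)
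\]
is dense in $L^{2q}$. For $g\in\mathcal D$ the means converge uniformly outside a null set.

Let $f\in(L^q+L^\infty)\cap\MA$ and $k\ge1$. Then $f\chi_{\{|f|>2^{-k}\}}\in L^q$. Approximate this function in $L^q$ by a simple function, and the latter in $L^{2q}$ by some $g_k\in\mathcal D$, so well that $E_k=\{\Tm(f-g_k)>3\cdot2^{-k}\}$ has measure at most $2^{-k}$. For every $l$, the sequence $A_nf$ is uniformly Cauchy outside $\bigcup_{k\ge l}E_k$ and a null set.
\end{proof}

\subsection{Lowering the exponent}
In general $X\not\subseteq L^{p(X)}+L^\infty$, so we need a self-improvement of the weak-type estimate. For similar iteration arguments for geometric maximal operators, see \cite{HS,LO}. Put
\[
\alpha(y)=\sup_{0<\mu(E)<\infty}\frac{\mu(\{\Tm\chi_E>y\})}{\mu(E)},\qquad y>0.
\]

\begin{lemma}\label{LemImprove}
\begin{enumerate}
\item If $\alpha(1/4)<\infty$, then $\Tm$ is of weak type $(q,q)$ for some $q\in[1,\infty)$.
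\item If $\Tm$ is of weak type $(p,p)$, $1<p<\infty$, then it is of weak type $(q,q)$ for some $q\in[1,p)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $0<y<1$ and $F=\{\Tm\chi_E>y\}$, so that $E\subseteq F$. We claim that
\begin{equation}\label{runs}
A_n\chi_E(x)\le2y\,A_n\chi_F(x)\qquad\text{for $x\notin F$ and $n\ge1$.}
\end{equation}
Split $\{k<n;\ \phi^k(x)\in F\}$ into maximal intervals $[a,b)$ of integers. For each of them $a\ge1$ and $\phi^{a-1}(x)\notin F$, so the interval contains at most $y(b-a+1)\le2y(b-a)$ visits to $E$. Summation gives \eqref{runs}.

By \eqref{runs}, $\{\Tm\chi_E>2yz\}\subseteq\{\Tm\chi_F>z\}$ for $0<z<1$. Hence $\alpha(y_0^k/2)\le\alpha(y_0/2)^k$ for $0<y_0<1$ and $k\ge1$. Suppose that
\begin{equation}\label{seed}
\alpha(y_0/2)\le y_0^{-r}\qquad\text{for some $y_0\in(0,1)$ and $r\ge1$.}
\end{equation}
Then $\alpha(y)\lesssim y^{-r}$ on $(0,1/2]$, and this implies weak type $(q,q)$ for every $q>r$. Indeed, $|f|\le1+\sum_{i\ge0}2^i\chi_{E_i}$ with $E_i=\{|f|>2^i\}$. So $\Tm f$ is bounded by a constant depending only on $q/r$ outside $\bigcup_i\{\Tm\chi_{E_i}>2^{-(i+1)q/r}\}$, and this set has measure $\lesssim\sum_i2^{iq}\mu(E_i)\lesssim\nm f_q^q$. Taking $y_0=1/2$ proves (i).

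For (ii), put $F_i=\{\Tm\chi_E>2^{-i}\}$. These sets increase, and $\mu(F_i)\lesssim2^{ip}\mu(E)$. For $N\ge2$ let $g=\sum_{i=1}^{N-1}2^{-i}\chi_{F_i}$. Since $g\le2\max_{i<N}2^{-i}\chi_{F_i}$, we have $\nm g_p^p\lesssim N\mu(E)$. If $x\in F_N\setminus F_{N-1}$, choose $n$ with $A_n\chi_E(x)>2^{-N}$. Applying \eqref{runs} with $y=2^{-i}$ for $i=1,\dots,N-1$, we get $A_ng(x)>(N-1)2^{-N-1}$. The weak type $(p,p)$ therefore yields
\[
\mu(F_N\setminus F_{N-1})\lesssim2^{Np}N^{1-p}\mu(E),
\]
with a constant independent of $N$ and $E$. Summing, we obtain $\alpha(2^{-N})=o(2^{Np})$. Thus \eqref{seed} holds with $y_0=2^{1-N}$ for a large $N$ and some $r<p$.
\end{proof}

\begin{theorem}\label{ThmMaxX}
Let $\mu$ be non-atomic and let $T_\phi$ be Ces\`aro bounded on an r.i.\ Banach function space $X$ that is not flat. If $p(X)=1$, then $\Tm$ is of weak type $(1,1)$. If $p(X)>1$, then $\Tm$ is of weak type $(q,q)$ for some $q\in[1,p(X))$. In both cases $A_nf$ converges almost uniformly for every $f\in X\cap\MA$.
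\end{theorem}

\begin{proof}
If $p=p(X)<\infty$, then $\Tm$ is of weak type $(p,p)$ by Proposition~\ref{PropSingle}(ii) and Corollary~\ref{CorScales}(i). For $p>1$ we then apply Lemma~\ref{LemImprove}(ii). If $p(X)=\infty$, we use that $\beta_X$ is unbounded. Proposition~\ref{PropSingle}(i) with $y=1/48$ and Corollary~\ref{CorScales}(ii) give $\alpha(1/4)<\infty$, and Lemma~\ref{LemImprove}(i) applies. The convergence follows from Proposition~\ref{PropConv}, Lemma~\ref{LemEmb} and the inclusion $X\subseteq L^1+L^\infty$.
\end{proof}

\section{Mean ergodicity on r.i.\ Banach function spaces}\label{SecMean}

We begin with a lemma that upgrades convergence in measure.

\begin{lemma}\label{LemUpgrade}
Let $X$ be an r.i.\ Banach function space such that $X'$ has the (ACR) property. Let $1\le q<\infty$, and let $(g_n)$ be bounded in $L^q$ and in $L^\infty$ and tend to $0$ in measure.
\begin{enumerate}
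\item If $q=1$, then $g_n\to0$ in $\xi$.
\item If $X_a\ne\{0\}$, and either $q=1$ or $\varphi_X(t)=O(t^{1/r})$ as $t\to\infty$ for some $r>q$, then $\nm{g_n}_X\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $\psi\in X'$ and $t>0$ we have $|g_n|_\psi\le\int_0^tg_n^*\psi^*\,d\lambda+\psi^*(t)\nm{g_n}_1$. The integral tends to $0$ by dominated convergence, and $\psi^*(t)\to0$ as $t\to\infty$.

(ii) For $\varepsilon\in(0,1)$ put $h_n=g_n\chi_{\{|g_n|\le\varepsilon\}}$. Then $\nm{g_n-h_n}_X\lesssim\nm{\chi_{\{|g_n|>\varepsilon\}}}_X\to0$. It remains to show that $\sup_n\nm{h_n}_X\to0$ as $\varepsilon\to0$. This is clear for finite $\mu$, so let $\mu$ be infinite. If $q=1$ and $\nm{g_n}_1\le C$, then $h_n\prec\varepsilon\chi_{[0,C/\varepsilon)}$, and $\varepsilon\varphi_X(C/\varepsilon)\to0$. In the other case Chebyshev's inequality gives
\[
\nm{h_n}_X\le\sum_{i\ge0}2^{-i}\varepsilon\,\varphi_X\bigl(\mu(\{|g_n|>2^{-i-1}\varepsilon\})\bigr)\lesssim\sum_{i\ge0}(2^{-i}\varepsilon)^{1-q/r}\lesssim\varepsilon^{1-q/r}.\qedhere
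\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmSymbol}]
Statements (i) and (ii) are equivalent by Theorem~\ref{ThmWeak}. Assume that they hold. The almost uniform convergence is Proposition~\ref{PropConv}. We have $A_nf\prec Af$, and so $Pf\prec Af$ by Fatou's lemma. Hence the operators $A_n$ and $P$ are bounded by $A$ with respect to $\nm\cdot_X$ and to each $|\cdot|_\psi$.

Let $X$ and $X'$ have the (ACR) property. For simple $f$, Lemma~\ref{LemUpgrade} applies to $g_n=A_nf-Pf$ with $q=1$. By density we obtain $\xi$-convergence on $X$ and norm convergence on $X_a$, and in particular (iii). Convergence of the means implies $T_\phi^nf/n\to0$ a.e., so $PT_\phi=T_\phi P=P$. Moreover, $P$ is positive, it fixes $\Ker(I-T_\phi)$, and $f-A_nf\in\Ima(I-T_\phi)$. This identifies the range and the kernel of $P$.

Suppose now that (i) fails. Then for $k\ge1$ there are sets $E_k$ with $0<\mu(E_k)<\infty$, integers $n_k$, and numbers $L_k\ge L_{k-1}+k$, where $L_0=0$, such that
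\[
\int_0^{L_k}(A_{n_k}\chi_{E_k})^*\,d\lambda>k^2\mu(E_k).
\]
Put $w=1/k$ on $[L_{k-1},L_k)$, and let $X$ be the Lorentz space with the norm $\int_0^\infty f^*w\,d\lambda$. This norm is absolutely continuous because $\int_0^\infty w\,d\lambda=\infty$, and $X'$ has the (ACR) property because $w(t)\to0$. However, $\nm{A_{n_k}\chi_{E_k}}_X\ge k\mu(E_k)\ge k\nm{\chi_{E_k}}_X$. By the uniform boundedness principle, (iii) fails.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmMean}]
We may assume that $X_a\ne\{0\}$. Since $C=\sup_n\nm{A_n}_{X\to X}<\infty$, it suffices to treat $f=\chi_E$ with $\mu(E)<\infty$.

Assume first that $\mu$ is finite or that $T_\phi$ is power-bounded. Then $(A_nf)$ is bounded in $L^1$. This is trivial for finite $\mu$. For infinite $\mu$ it holds because $\varphi_X$ is unbounded while $\varphi_X(\mu(\phi^{-n}(E)))=\nm{T_\phi^nf}_X$ is bounded. As $T_\phi^nf/n\le\min\{1/n,2A_{n+1}f\}$, Lemma~\ref{LemUpgrade} shows that $T_\phi^nf/n\to0$ in $X$. The sequence $(A_nf)$ is bounded in $L^2$, so by Mazur's theorem there are convex combinations $c_k$ of $\{A_nf;\ n\ge k\}$ that converge in $L^2$ to some $g\in L^1\cap L^\infty$. By Lemma~\ref{LemUpgrade}, $c_k\to g$ in $X$. Since $\nm{(I-T_\phi)c_k}_\infty\le1/k$, the function $g$ is a fixed point, and Theorem~\ref{ThmMET} applies.

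Next let $\mu$ be infinite and completely atomic. We may take it to be the counting measure and assume that $E=\{e\}$. Suppose that $e$ is periodic with period $d$, and put $U=\bigcup_i\phi^{-i}(E)$. The functions $A_nf$ vanish outside $U$ and tend pointwise to $\chi_U/d$. So $\chi_U\in X$, the set $U$ is finite by the (ACR) property, and the convergence holds in norm. If $e$ is not periodic, then $A_nf=\chi_{U_n}/n$ with $U_n=\bigcup_{i<n}\phi^{-i}(E)$. The set $E_n=\{e,\phi(e),\dots,\phi^{n-1}(e)\}$ satisfies $A_{2n}\chi_{E_n}\ge\chi_{U_n}/2$. Hence $\nm{A_nf}_X\le2C\varphi_X(n)/n\to0$.

Finally, consider (iii) and apply Theorem~\ref{ThmMaxX}. If $p(X)=1$, the conclusion follows from Theorem~\ref{ThmSymbol}. Otherwise, interpolation shows that $\Tm$ is bounded on $L^q$ for some $q\in(1,p(X))$. The means $A_nf$ converge in measure to some $g$, and $|A_nf-g|\le2\Tm f\in L^q\cap L^\infty$. Lemma~\ref{LemUpgrade}(ii) with $r\in(q,p(X))$ completes the proof.
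\end{proof}

The first example below shows that \eqref{CMB} is strictly weaker than power-measure-boundedness. The second shows that Ces\`aro boundedness alone does not suffice in Theorem~\ref{ThmMean}.

\begin{example}
Let $\phi(t)=\sqrt{t^2+1}$ on $([1,\infty),\lambda)$. The measure $\lambda(\phi^{-i}(\cdot))$ has density $y(y^2-i)^{-1/2}$ for $y^2\ge i+1$ and $0$ elsewhere. Its essential supremum is $\sqrt{i+1}$, so $\phi$ is not power-measure-bounded. The average of the first $n$ densities is at most $\sqrt2$ if $n\le y^2/2$, and at most $2y^2/n\le4$ otherwise. Hence \eqref{CMB} holds with $A=4$.
\end{example}

\begin{example}\label{ExMean}
Let $\RR=\mathbb R$, $w(x)=\log(e+|x|)$, $d\mu=w\,d\lambda$ and $\phi(x)=x-1$. Let $X=L^2(\mu)\cap\Lambda$, where
\[
\nm f_\Lambda=\int_0^\infty\frac{f^*(t)}{\log(e+t)}\,dt.
\]
The norm of $X$ is absolutely continuous and $\varphi_X(t)/t\to0$, so $X'$ has the (ACR) property. Since $e+\mu([-x,x])\le(e+x)^3$ for $x\ge0$, we have $(1/w)^*(t)\le3/\log(e+t)$. The Hardy--Littlewood inequality gives
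\begin{equation}\label{HL}
\int_{\mathbb R}|f|\,d\lambda\le3\nm f_\Lambda.
\end{equation}
The functions $A_n\chi_{[0,1)}=\chi_{[0,n)}/n$ tend to $0$ uniformly, but by \eqref{HL} not in $X$. So $T_\phi$ is not mean ergodic on $X$.

To see that it is Ces\`aro bounded, let $n\ge2$ and $J=[-n^{1/4},n^{1/4}]$. For $x\notin J$ and $0\le i<n$ we have $w(x+i)\le4w(x)$. So $f\mapsto A_n(f\chi_{\mathbb R\setminus J})$ has norm at most $4$ on $L^1(\mu)$ and on $L^\infty$, and hence on $X$. Now let $f\ge0$ be supported in $J$ and put $F(t)=\sum_{k\in\mathbb Z}f(t+k)$ for $t\in[0,1)$. By \eqref{HL} and the Cauchy--Schwarz inequality,
\[
\nm F_{L^1(0,1)}\lesssim\nm f_X,\qquad\nm F_{L^2(0,1)}\lesssim n^{1/8}\nm f_X.
\]
The function $nA_nf$ vanishes outside $[-2n,2n]$ and is dominated by the periodic extension of $F$. Thus $(A_nf)^*\le n^{-1}\sigma_mF^*$ with $m=4nw(2n)\approx n\log n$. It follows that $\nm{A_nf}_2\le m^{1/2}n^{-1}\nm F_{L^2(0,1)}\lesssim\nm f_X$. Splitting the integral below at $t=n^{-1/2}$, we also get
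\[
\nm{A_nf}_\Lambda\le\frac mn\int_0^1\frac{F^*(t)}{\log(e+mt)}\,dt\lesssim n^{-1/4}\log n\,\nm F_{L^2(0,1)}+\nm F_{L^1(0,1)}\lesssim\nm f_X.
\]
\end{example}

\section{Pointwise ergodicity on r.i.\ Banach function spaces}\label{SecPointwise}

\subsection{Divergence on flat spaces}
The norm of a flat space tolerates an arbitrarily strong compression of measure, as long as it takes place on a sufficiently small set. We construct a symbol for which almost every orbit undergoes such compressions infinitely often, although only one very small set is affected at any given time.

\begin{proposition}\label{PropFlat}
Let $X$ be a flat r.i.\ Banach function space over $([0,\infty),\lambda)$. There are a non-singular $\phi$ and a set $E$ of finite measure such that $T_\phi$ is power-bounded on $X$ and
\[
\liminf_nA_n\chi_E=0,\qquad\limsup_nA_n\chi_E\ge\tfrac12\qquad\text{a.e.}
\]
\end{proposition}

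\begin{proof}
Let $B=1+\sup_s\beta_X(s)$ and $K_m=1+2\cdot4^m$ for $m\ge1$. Choose positive integers $I_m$ such that
\begin{equation}\label{flat}
\nm{\sigma_{K_m}g}_X\le B\nm g_X\qquad\text{whenever }\supp g\subseteq[0,1/I_m].
\end{equation}
Order the pairs $(m,i)$, $1\le i\le I_m$, lexicographically. Put $N_{1,1}=2$, and let every further $N_{m,i}$ be $1000^m$ times the sum of all preceding ones.

\emph{The symbol.} Consider the following Markov chain with states $a_{m,i}$ and $b_{m,i}$, where $m$ is called the level. From $a_{m,i}$ it moves to $b_{m,i}$ with probability $1/N_{m,i}$. From $b_{m,i}$ it moves with probability $1/N_{m,i}$ to one of the states $a_{m+1,i'}$, chosen uniformly. Otherwise it stays where it is. Partition $[0,\infty)$ into half-open intervals, named after the states, with
\[
\lambda(a_{m,i})=2^m/I_m,\qquad\lambda(b_{m,i})=2^{-m}/I_m.
\]
Subdivide each interval in proportion to the transition probabilities from its state, and let $\phi$ map each piece affinely onto the interval of the target state. Then $\phi$ is non-singular. If a point is uniformly distributed in one of the intervals, its itinerary is a copy of the chain. Moreover, the density $h_n$ of $\lambda(\phi^{-n}(\cdot))$ is constant on each interval. Put $E=\bigcup_{m,i}b_{m,i}$, so that $\lambda(E)=1$.

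We condition on the initial state and on the route, i.e.\ on the index $i$ used at each level. Suppose that the route contains $a_{m,i}$, and write $N=N_{m,i}$. Let $H_m$ and $H_m'$ be the times spent in $a_{m,i}$ and $b_{m,i}$, and let $Z_m$ be the time spent at lower levels. All holding times are independent, and $H_m$ and $H_m'$ are geometric with mean $N$. In particular,
\begin{equation}\label{times}
\mathbb P(H_m\le t)\le t/N,\qquad\mathbb EZ_m\le2\cdot1000^{-m}N.
\end{equation}

\emph{Power-boundedness.} The levels below $m$ have total measure less than $2^m$. So the points whose route contains $a_{m,i}$ have measure at most $2\lambda(a_{m,i})$, and $h_n\le2$ on $a_{m,i}$. Such a point lies in $b_{m,i}$ at time $n$ only if $H_m\le n<Z_m+H_m+H_m'$. By \eqref{times} and Markov's inequality, this has probability at most $\min\{1,n/N,3N/n\}$. Adding the points that start in $b_{m,i}$, we get
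\[
h_n\le1+2\cdot4^m\min\{1,\,n/N_{m,i},\,3N_{m,i}/n\}\qquad\text{on }b_{m,i}.
\]
Thus $h_n\le K_m$ on $b_{m,i}$, and even $h_n\le2$ there unless $N_{m,i}/(2\cdot4^m)<n<6\cdot4^mN_{m,i}$. These ranges of $n$ are pairwise disjoint. For each $n$ we therefore have $h_n\le2$ outside at most one interval $b=b_{m,i}$. Consequently, by \eqref{flat},
\[
\nm{T_\phi^nf}_X\le\nm{\sigma_2f^*}_X+\nm{\sigma_{K_m}(f\chi_b)^*}_X\le(2+B)\nm f_X,
\]
where the second term is absent if there is no such interval.

\emph{Divergence.} For every level $m$ above the initial one, \eqref{times} gives $\mathbb P(Z_m>100^{-m}N)\le2\cdot10^{-m}$ and $\mathbb P(H_m\le10^{-m}N)\le10^{-m}$. By the Borel--Cantelli lemma, $Z_m/H_m\to0$ almost surely. The events $\{H_m'\ge H_m\}$ are independent and have probability at least $1/2$, so almost surely infinitely many of them occur. It remains to note that
\[
A_{Z_m+H_m}\chi_E\le\frac{Z_m}{Z_m+H_m},\qquad A_{Z_m+H_m+H_m'}\chi_E\ge\frac{H_m'}{Z_m+H_m+H_m'}.\qedhere
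\]
\end{proof}

\subsection{The pointwise ergodic theorem}

\begin{proof}[Proof of Theorem~\ref{ThmPointwise}]
Over any non-atomic space, (i) implies (ii) by Theorem~\ref{ThmMaxX} and (iv) by Corollary~\ref{CorPower}. Clearly (ii) implies (iii), and (iv) implies (iii) by Theorem~\ref{ThmSymbol}. Over $([0,\infty),\lambda)$, (iii) implies (i) by Proposition~\ref{PropFlat}.

If $\mu$ is completely atomic, then the orbit of an atom $x$ is either eventually periodic or visits each atom at most once. In the second case $f(\phi^n(x))\to0$ for $f\in\MA$. In both cases $A_nf(x)$ converges.

Finally, let $\mu$ be finite and non-atomic, let $X\ne L^\infty$, and let $T_\phi$ be Ces\`aro bounded on $X$. Here the classical argument with an invariant measure applies, cf.\ \cite{DM,RN}. We have $\varphi_X(t)\to0$ as $t\to0$, and the measures $\nu_n(E)=\int A_n\chi_E\,d\mu$ satisfy $\int|f|\,d\nu_n\lesssim\nm f_X$ uniformly in $n$. So their densities are uniformly integrable, and a subsequence converges weakly in $L^1$. The limit measure $\nu$ is finite and $\phi$-invariant, and truncation shows that $X\subseteq L^1(\nu)$. Let $f\in X$ be finite everywhere and let $Z$ be the set where $A_nf$ has no finite limit. Then $\nu(Z)=0$ by Birkhoff's theorem. Since $\phi^{-1}(Z)=Z$, we have $\nu_n(Z)=\mu(Z)$ for all $n$, and hence $\mu(Z)=0$.
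\end{proof}

\begin{example}
Let $\Phi$ be increasing and concave, with $\Phi(0)=0$, $\Phi(t)=1/\log(1/t)$ for small $t>0$, and $\Phi(t)\approx\sqrt t$ for large $t$. Let $X$ be the Lorentz space over $[0,\infty)$ with the norm $\int_0^\infty\Phi(\lambda(\{|f|>y\}))\,dy$. This norm is absolutely continuous, $X'$ has the (ACR) property, and $\beta_X\equiv1$. By Theorem~\ref{ThmMean}, the operator of Proposition~\ref{PropFlat} is mean ergodic on $X$, although it is not pointwise ergodic. On the other hand, the space of Example~\ref{ExMean} is locally $L^2$ and hence not flat, so the operator considered there is pointwise ergodic but not mean ergodic.
\end{example}

\end{document}
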